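# Polynomials without nonseparable zero subspaces: ZFC examples below $\aleph_\omega$ and independence at the continuum

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

All spaces are complex and all polynomials are continuous. A *zero subspace* of a polynomial is a linear subspace on which it vanishes.

**Previous results.** Plichko and Zagorodnyuk [PZ] proved that every scalar polynomial $P$ with $P(0)=0$ on an infinite-dimensional Banach space has an infinite-dimensional zero subspace. Quadratic forms have nonseparable zero subspaces when the dual is not weak\* separable [BPZ], and also on $\ell_\infty$ [F].

Avilés and Todorcevic [AT] constructed a quadratic form on $\ell_1(\omega_1)$ all of whose zero subspaces are separable. They obtained examples on larger index sets only by forcing. They also showed that an $m$-homogeneous polynomial on $X$ has a nonseparable zero subspace if $\operatorname{dens}(X^*,w^*)>\beth_{m-2}$. They asked:

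* **Problem 4.** For $m>1$, is there an $m$-homogeneous polynomial on $\ell_1(\beth_{m-1})$ with only separable zero subspaces?
* **Problem 5.** Is there, in ZFC, a polynomial $P$ on $\ell_1(\mathfrak c)$ with $P(0)=0$ and only separable zero subspaces?

To my knowledge both problems have remained open, and no ZFC example was known beyond $\omega_1$.

**New results.**

**Theorem A (ZFC).** For every $n<\omega$ and $1\le p<\infty$ there is a homogeneous polynomial $P:\ell_p(\omega_n)\to\mathbb C$ all of whose zero subspaces are separable.

**Theorem B.** If $\lambda$ is weakly compact, there is a forcing extension in which $\mathfrak c=\lambda$ and the following holds. Every scalar polynomial $P$ with $P(0)=0$, on any Banach space of density at least $\mathfrak c$, has a nonseparable zero subspace.

Thus Problem 5 has a positive answer whenever $\mathfrak c<\aleph_\omega$, and it is independent of ZFC relative to a weakly compact cardinal. In the model of Theorem B, Problem 4 has a negative answer for every $m$.

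The degrees in Theorem A are large. Some growth is unavoidable: under GCH, the positive result of [AT] forces the degree on $\ell_1(\omega_n)$ to exceed $n$. I do not know whether Theorem A extends to $\aleph_\omega$, or whether Theorem B needs a large cardinal.

**Sources of the methods.** Theorem A uses Todorcevic's walks and oscillation arguments [T1, T2], and Moore's device of raising unimodular numbers to an oscillation [M1]. Related ZFC colourings, with optimal arity, are known on $\omega_2$ [T2] and $\omega_3$ [TZ]. For subspaces one must additionally exclude cancellation between coordinates.

Theorem B adapts Shelah's method of forcing over indiscernible $\Delta$-systems [S1, S2]; see also [RS, S3]. Its algebraic part uses regularization as in [AH], and a differentiation argument from [D, BDE].

Besides standard set theory and complex analysis, we use two theorems.

**Halpern–Läuchli** ([HL]; see [M2, Theorem 10.2]). For every finite colouring of $\bigcup_n(2^n)^j$ there are a colour and $t_1,\dots,t_j\in2^{<\omega}$ with the following property. For all large $k$ there are $n\ge k$ and sets $Z_i\subseteq2^n$ such that $\prod_iZ_i$ has that colour and every extension of $t_i$ in $2^k$ has an extension in $Z_i$.

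**Ananyan–Hochster** ([AH, Theorem A(b)]). Given $r,m$, there is $s$ with the following property. Any $r$ complex forms of degrees in $[1,m]$, in finitely many variables, are a regular sequence, unless some nontrivial linear combination of those of one degree is a sum of at most $s$ products of two forms of positive degree. The empty sum is allowed.

## 2. Proof of Theorem A

### Isolating a coordinate

**Lemma 1.** For each $n$ there is a homogeneous polynomial map
$$I=(I_t)_{t<\omega}:\ell_1(\omega_n)\to\ell_1(\omega_n\times\omega)$$
such that $\operatorname{supp}I_t(x)\subseteq\operatorname{supp}x$, and $e_\alpha\in\overline{\bigcup_t\mathbb C\,I_t(x)}$ for every $\alpha\in\operatorname{supp}x$.

*Proof.* For $n=0$ put $I_t(x)=x(t)e_t$.

For $n\ge1$, let $\mu$ be the least cardinal with $2^\mu\ge\omega_n$, and identify $\omega_n$ with a subset of $2^\mu$. The tree $2^{<\mu}$ has size at most $\omega_{n-1}$. Write $[s]$ for the branches through a node $s$, $|s|$ for its length, and $x[s]=\sum_{\gamma\in[s]}x(\gamma)$. Let
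$$\Lambda=\{*\}\cup\{(s,\sigma):s,\sigma\in 2^{<\mu},\ |\sigma|=|s|+1\},$$
regarded as a subset of $\omega_{n-1}$. Define a cubic map $z:\ell_1(\omega_n)\to\ell_1(\Lambda)$ by
$$z(x)(*)=\sum_\gamma x(\gamma)^3,\qquad z(x)(s,\sigma)=x[s0]\,x[s1]\,x[\sigma].$$
It is bounded because two branches split at only one node. Define a bounded bilinear map by $M(x,e_*)=x$ and $M(x,e_{(s,\sigma)})=x1_{[\sigma]}$. With $I'$ the map for $n-1$, put
$$I_t(x)=M\big(x,I'_t(z(x))\big).$$

By induction, it suffices to approximate $x(\alpha)e_\alpha$ by vectors $M(x,e_\nu)$ with $\nu\in\operatorname{supp}z(x)$. If $\operatorname{supp}x=\{\alpha\}$, take $\nu=*$.

Otherwise let $\beta\in\operatorname{supp}x\setminus\{\alpha\}$, and let $s_\beta$ be the node where $\alpha$ and $\beta$ split. We claim that $x[s0]x[s1]\ne0$ for some $s\supseteq s_\beta$. If not, then for $s\supseteq s_\beta$ the equality $x[s]=0$ implies $x[s0]=x[s1]=0$, since both their sum and their product vanish. One of $x[s_\beta0],x[s_\beta1]$ is zero. By induction, using summability at limits, some $\gamma\in\{\alpha,\beta\}$ has $x[\gamma|\xi]=0$ for all $\xi>|s_\beta|$. Hence $x(\gamma)=0$, a contradiction.

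Given a finite nonempty $E\subseteq\operatorname{supp}x\setminus\{\alpha\}$, apply the claim to $\beta\in E$ with $s_\beta$ longest, and put $\sigma=\alpha|(|s|+1)$. Then $[\sigma]$ contains $\alpha$ and misses $E$. For large $E$, the vector $x1_{[\sigma]}$ is as close as we wish to $x(\alpha)e_\alpha$. In particular $x[\sigma]\ne0$, so $(s,\sigma)\in\operatorname{supp}z(x)$. ∎

### Traces with many independent blocks

Fix $n\ge1$ and $k=2^n$. For $0<\nu<\omega_n$ fix a cofinal set $C_\nu\subseteq\nu$ of order type $\operatorname{cf}\nu$. The *walk* from $\beta$ down to $\alpha\le\beta$ repeatedly replaces its current point $\nu>\alpha$ by $\min(C_\nu\setminus\alpha)$. The *index* of this step is $\operatorname{otp}(C_\nu\cap\alpha)$. Let $\operatorname{Tr}(\alpha,\beta)=\operatorname{Tr}(\beta,\alpha)$ be the finite set of points visited, including the endpoints.

Walks below $\omega_j$ have indices below $\omega_{j-1}$. Fix an injection $\omega_{j-1}^{<\omega}\to\omega_{j-1}$, and let $h_j(\alpha,\beta)$ be the code of the sequence of indices of the walk between $\alpha,\beta<\omega_j$. Define $g_j:\omega_n^{2^{n-j}}\to\omega_j$ and $F_j$ by
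$$g_n=\mathrm{id},\qquad g_{j-1}(u,v)=h_j(g_j(u),g_j(v)),\qquad F_j(u,v)=\operatorname{Tr}(g_j(u),g_j(v)).$$
Adding dummy variables, regard $F_1,\dots,F_n$ as functions on $\omega_n^k$.

**Lemma 2.** For every uncountable $S\subseteq\omega_n$ there is $j$ with the following property. For all $L\ge1$ and $c:S^k\to\omega$, there are intervals of ordinals $J_0<J_1<\cdots$, positive integers $n_1,\dots,n_L$, and a map $u:[\omega]^L\to S^k$ such that:

* $c\circ u$ is constant;
* for $\xi=\{\xi_1<\dots<\xi_L\}$, the set $F_j(u(\xi))$ consists of $n_l$ points of $J_{\xi_l}$ for each $l\le L$.

*Proof.* Put $S_j=g_j[S^{2^{n-j}}]$. Choose $j\ge1$ with $S_j$ uncountable and $S_{j-1}$ countable. Take $A\subseteq S_j$ of order type $\omega_1$, and put $\eta=\sup A$. The indices of walks between points of $A$ form a countable set $R$. Let $\tau$ be its order type.

Given $L$ and $c$, take a continuous $\in$-chain $(M_\xi)_{\xi<\omega_1}$ of countable elementary submodels of a large $H(\theta)$, containing $S,F_j,c,\eta$. The ordinals $\delta_\xi=\sup(M_\xi\cap\eta)$ partition $[\delta_0,\eta)$ into *cells* $[\delta_\xi,\delta_{\xi+1})$. Shrink $A$ to an uncountable subset of $[\delta_0,\eta)$ meeting each cell at most once.

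For $\nu\in[\delta_0,\eta)$, let $Y_l(\nu)$ consist of those $\alpha\le\nu$ in $A$ for which the walk from $\nu$ to $\alpha$ has all indices in $R$ and meets at most $l$ cells. We claim that $\operatorname{otp}Y_l(\nu)\le\tau_l$ for some countable $\tau_l$ independent of $\nu$.

Take $\tau_1=1$. Let $\delta$ be the left endpoint of the cell of $\nu$, and let $\alpha\in Y_{l+1}(\nu)\cap\delta$. The walk to $\alpha$ follows the walk to $\delta$ until it leaves the cell. It leaves by a step from some $\nu'\in\operatorname{Tr}(\delta,\nu)$ to $\nu''=\min(C_{\nu'}\setminus\alpha)$, and then $\alpha\in Y_l(\nu'')$. For fixed $\nu'$, the map $\alpha\mapsto\nu''$ is nondecreasing and its range has order type at most $\tau$. So $Y_{l+1}(\nu)$ is a finite union of sets of order type at most $\tau_l\cdot\tau$. Any countable power of $\omega$ above $\tau_l\cdot\tau$ serves as $\tau_{l+1}$.

Taking $\beta\in A$ with $\operatorname{otp}(A\cap\beta)>\tau_L$, we obtain $u^*\in S^k$ such that $F_j(u^*)\subseteq[\delta_0,\eta)$ meets more than $L$ cells. Choose $N_1\in\dots\in N_{L+1}$ from the chain so that
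$$F_j(u^*)=E_1\cup\dots\cup E_L,\qquad \emptyset\ne E_l\subseteq[\sup(N_l\cap\eta),\sup(N_{l+1}\cap\eta)).$$
Put $n_l=|E_l|$, and choose $b_l\in N_{l+1}\cap\eta$ above $E_l$.

Call a sequence of $L$ intervals *good* if some $u\in S^k$ with $c(u)=c(u^*)$ has $F_j(u)=\bigcup_lE'_l$, where $E'_l$ is an $n_l$-element subset of the $l$-th interval. Call a shorter sequence good if for every $\gamma<\eta$ it has a good extension by an interval $[\gamma,\gamma')$ with $\gamma<\gamma'<\eta$.

Every sequence $([a_h,b_h))_{h\le l}$ with $a_h\in N_h\cap\eta$ is good, by downward induction on $l$. For $l=L$ this is witnessed by $u^*$. For $l<L$, the sequence belongs to $N_{l+1}$, and no $\gamma\in N_{l+1}$ is a counterexample, so elementarity applies. In particular the empty sequence $s_\emptyset$ is good.

Start with $\gamma_0=0$. At stage $i$, for each $\xi\subseteq i$ of size less than $L$, extend $s_\xi$ to a good sequence $s_{\xi\cup\{i\}}$ by an interval starting at $\gamma_i$. Choose $\gamma_{i+1}<\eta$ above these finitely many intervals. Put $J_i=[\gamma_i,\gamma_{i+1})$, and for $|\xi|=L$ let $u(\xi)$ witness that $s_\xi$ is good. ∎

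### Oscillation

For finite sets of ordinals $F=\{f_0<f_1<\cdots\}$ and $F'=\{f'_0<f'_1<\cdots\}$, put
$$o(F,F')=\#\{r:\ r+1<\min(|F|,|F'|),\ f_r<f'_r,\ f_{r+1}\ge f'_{r+1}\}.$$

**Lemma 3.** Let $S,j$ be as in Lemma 2. Let $H_0=F_j,H_1,\dots,H_B$ map $S^k$ to finite sets of ordinals, and let $K\ge1$. There are $u_s,v_s\in S^k$, for $0\le s\le K$, such that $o(H_0(u_s),H_0(v_s))=s$ and
$$o(H_b(u_s),H_{b'}(v_s))\equiv c_0+c_1s+c_2\binom s2\pmod K,$$
where the integers $c_0,c_1,c_2$ depend only on $b,b'$.

*Proof.* Take an even $L$, large in terms of $B$ and $K$. Apply Lemma 2 with $c(u)$ coding $(|H_b(u)|)_{b\le B}$.

Consider pairs $\xi,\xi'\in[\omega]^L$ with $\xi_l\ne\xi'_l$ and $\{\xi_l,\xi'_l\}<\{\xi_{l+1},\xi'_{l+1}\}$. The *type* of such a pair is $\sigma\in\{0,1\}^L$, where $\sigma_l=1$ iff $\xi_l<\xi'_l$. Fix $b,b',r$, and let $f(\xi)$ and $f'(\xi')$ be the $r$-th elements of $H_b(u(\xi))$ and $H_{b'}(u(\xi'))$. By Ramsey's theorem we may pass to an infinite subset of $\omega$ on which, for all $b,b',r$, the truth value of $f(\xi)<f'(\xi')$ is a function $h(\sigma)$ of the type.

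We claim that each $h$ depends on at most one coordinate. Suppose that flipping either of two coordinates $l\ne l'$ of some $\sigma$ changes $h$. Choose $\xi,\xi',\zeta,\zeta'$ with
$$\zeta_l<\zeta'_l<\xi_l<\xi'_l,\qquad \xi_{l'}<\xi'_{l'}<\zeta_{l'}<\zeta'_{l'},$$
reversing either chain if the corresponding entry of $\sigma$ is $0$. In the other coordinates let $\zeta=\xi$ and $\zeta'=\xi'$, ordered according to $\sigma$. Then $(\xi,\xi')$ and $(\zeta,\zeta')$ have type $\sigma$, while $(\xi,\zeta')$ and $(\zeta,\xi')$ have the two flipped types. This gives
$$f(\xi)<f'(\xi')\le f(\zeta)<f'(\zeta')\le f(\xi),$$
or the same cycle with $\xi',\zeta'$ interchanged. Both are impossible.

So each vertex of the cube lies on at most one edge along which $h$ changes. If $h$ changes along an edge, it therefore changes along the neighbouring parallel edges. Hence it changes along all edges in that direction, and no others. This proves the claim.

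Consequently each $o(H_b(u(\xi)),H_{b'}(u(\xi')))$ is a multilinear integer polynomial of degree at most two in $\sigma$. For $b=b'=0$ it is $\sum_{l<L}\sigma_l(1-\sigma_{l+1})$. By the finite Ramsey theorem, there are $K$ odd indices on which, for each $b,b'$, the linear coefficients are constant modulo $K$ and so are the quadratic coefficients. Obtain $(u_s,v_s)$ from a pair whose type is the indicator of the first $s$ of these indices. ∎

### The polynomial

A subspace of $\ell_p(\Gamma)$ is separable iff the union of its supports is countable. Using the inclusions between these spaces, we may therefore assume that $p\ge2$ is an integer. The case $n=0$ is trivial.

Assign distinct odd primes $r_{j,t}$ to the pairs $(j,t)\in\{1,\dots,n\}\times\omega^{2k}$, and put $\zeta_{j,t}=\exp(2\pi i/r_{j,t})$. Define a $2k$-linear form of norm at most $n$ on $\ell_1(\omega_n\times\omega)$ by
$$A(e_{\alpha_1,t_1},\dots,e_{\alpha_{2k},t_{2k}})=\sum_{j=1}^n\zeta_{j,t}^{\,o(F_j(\alpha_1,\dots,\alpha_k),\,F_j(\alpha_{k+1},\dots,\alpha_{2k}))}.$$
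Let $q$ be the degree of the map $I$ of Lemma 1, and put $p_l=p(q+1)^{l-1}$. The coordinatewise power $x\mapsto x^{p_l}$ is a homogeneous polynomial map $\ell_p\to\ell_1$. Set
$$P(x)=A\big(I(x^{p_1}),\dots,I(x^{p_{2k}})\big).$$

Suppose $P$ vanishes on a nonseparable closed subspace $Y$. Since $Y$ is reflexive, countably many functionals cannot separate its points. Hence $Y$ contains uncountably many disjointly supported nonzero vectors. Index them as $(y_\alpha)_{\alpha\in S}$ with $\alpha\in\operatorname{supp}y_\alpha$, and put $v_{l,\alpha}=I(y_\alpha^{p_l})$. Then
$$A(v_{1,\alpha_1},\dots,v_{2k,\alpha_{2k}})=0\qquad(\alpha_1,\dots,\alpha_{2k}\in S).\tag{1}$$
Indeed, for a finite sum $x=\sum s_\alpha y_\alpha$, the vector $I(x^{p_l})$ expands in monomials $s^{p_la_l}$, where $a_l$ is a multi-index of total degree $q$. The coefficient of $s_\alpha^{p_lq}$ is $v_{l,\alpha}$. By uniqueness of expansions in base $q+1$, the product $\prod_ls^{p_la_l}$ determines every $a_l$. So the left side of (1) is a coefficient of the zero polynomial $P(\sum s_\alpha y_\alpha)$.

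Fix $\varepsilon>0$ with $(1+2\varepsilon)^{2k}<3/2$. By Lemma 1, we can rescale each $v_{l,\alpha}$ so that one of its components, say the $t_l^*$-th, is within $\varepsilon$ of $e_\alpha$. This preserves (1). Shrinking $S$, assume that $t^*=(t^*_l)$ is independent of $\alpha$ and that the $v_{l,\alpha}$ are uniformly bounded.

Approximate these vectors by finitely supported Gaussian-rational vectors. Do so within $\varepsilon$, and so closely that the left side of (1) changes by less than $1/4$. After shrinking $S$ again, the approximations have the form
$$\sum_{b\le N,\ t<\omega}w_l(b,t)\,e_{a_b(\alpha),t},$$
where $a_0(\alpha)=\alpha,a_1(\alpha),\dots,a_N(\alpha)$ are distinct and the finitely supported $w_l$ do not depend on $\alpha$.

For $b,b'\in\{0,\dots,N\}^k$ and $t\in\omega^{2k}$ put
$$H_{j,b}(\alpha_1,\dots,\alpha_k)=F_j(a_{b_1}(\alpha_1),\dots,a_{b_k}(\alpha_k)),\qquad W(b,b',t)=\prod_{l=1}^{2k}w_l((b^\frown b')_l,t_l).$$
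Then for all $u,v\in S^k$,
$$\Big|\sum_{j,t,b,b'}W(b,b',t)\,\zeta_{j,t}^{\,o(H_{j,b}(u),H_{j,b'}(v))}\Big|<\frac14.\tag{2}$$
The sum is finite. By the choice of $\varepsilon$, the array $W(\cdot,\cdot,t^*)$ is within $1/2$, in $\ell_1$, of the unit vector at $(0,0)$.

Let $j^*$ be given by Lemma 2 for the final set $S$. Put $r=r_{j^*,t^*}$, and let $\Pi$ be the product of the other primes occurring in (2). Apply Lemma 3 to all the $H_{j,b}$, with $H_0=H_{j^*,0}$ and $K=r\Pi$.

For $s=0,\Pi,\dots,(r-1)\Pi$, the odd number $\Pi$ divides both $s$ and $\binom s2$. So the terms of (2) with $(j,t)\ne(j^*,t^*)$, evaluated at $(u_s,v_s)$, do not depend on $s$. Multiply the sum by $\zeta_{j^*,t^*}^{-s}$ and average over these $s$. Those terms disappear, leaving
$$\sum_{b,b'}W(b,b',t^*)\theta_{b,b'},\qquad |\theta_{b,b'}|\le1,\quad\theta_{0,0}=1.$$
This has modulus at least $1/2$, contradicting (2). Theorem A is proved. ∎

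## 3. Doubling and correcting finite systems of vectors

This section, in ZFC, contains the analytic part of Theorem B.

Let $\mathcal N=\omega^\omega$, with its usual topology and lexicographic order. Its *tails* are $\mathcal N_n=\{x:x(0)\ge n\}$. Write $Z^{(l)}$ for the set of injective $l$-tuples from $Z$.

A *kernel* of arity $l$ is a bounded function $\mathcal N^{(l)}\to\mathbb C$ with a dense set of continuity points. A subset of $\mathcal N$ is *generic* for a family of kernels if they are continuous at all its injective tuples of the relevant arities. Given countably many dense $G_\delta$ subsets of the spaces $\mathcal N^{(l)}$, Baire's theorem in $\mathcal N^\omega$ gives a countable dense set whose injective tuples lie in them. In particular, finite families of kernels have dense generic sets.

A *tensor* of degree $d\ge1$ is a function $T:\mathcal N^d\to\mathbb C$ that, on each pattern of equalities among its arguments, is a kernel of the distinct arguments. We extend $T$ multilinearly to $c_{00}(\mathcal N)$, which carries the $\ell_1$ norm.

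An *$N$-system* is a tuple $y=(y_1,\dots,y_N)$ of disjointly supported vectors in $c_{00}(\mathcal N)$. It is *null* for a family $\mathcal F$ of tensors if all values $T(y_{i_1},\dots,y_{i_d})$ with $T\in\mathcal F$ vanish. A sequence of $N$-systems is *asymptotically null* if these values tend to zero.

A *doubling* of a finite $S\subseteq\mathcal N$ is a pair of injections $\varphi_0,\varphi_1:S\to\mathcal N$ with disjoint ranges. Injections act on vectors by moving their coordinates.

**Proposition 4.** Every finite family of tensors is contained in a finite family $\mathcal F$ for which there is a countable generic set $D$, contained and dense in a tail, with the following properties.

**(a)** Every finite $S\subseteq D$ has a sequence of doublings into $D$, tending to the identity, along which $(\varphi_0y,\varphi_1y)$ is asymptotically null for every null system $y$ supported in $S$.

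**(b)** Let $(y^h)$ be a bounded asymptotically null sequence of $N$-systems supported in $D\setminus\mathcal N_n$. Then there are $N$-systems $z^h\to0$, supported in $D\cap\mathcal N_n$, such that $y^h+z^h$ is null for all large $h$.

The injective tuples of $D$ can also be required to lie in countably many prescribed dense $G_\delta$ sets.

### Limits along doublings

A sequence of sets *becomes dense* if every nonempty open set meets all but finitely many of them.

**Lemma 5.** Let finite sets $S_n\subseteq\mathcal N$ become dense, and let $c_n:S_n^{(j)}\to\mathbb C$ be uniformly bounded. After passing to a subsequence and to subsets that still become dense, there is a kernel $t$ with the following property. For all $s$ in a dense $G_\delta$ set, $c_n(s_n)\to t(s)$ whenever $s_n\in S_n^{(j)}$ and $s_n\to s$.

*Proof.* Fix disjoint nonempty open sets $U_1,\dots,U_j$ and $\varepsilon>0$. Each $U_i$ is homeomorphic to a dense subset of $2^\omega$. Let $U_{i,\sigma}$, for $\sigma\in2^{<\omega}$, be the traces of the cylinders. Pass to a subsequence so that we can choose $x_{i,\sigma}\in S_n\cap U_{i,\sigma}$ for all $\sigma\in2^n$.

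Partition a disc containing all the values into finitely many sets of diameter less than $\varepsilon$. Colour $(\sigma_i)_i\in(2^n)^j$ by the piece containing $c_n((x_{i,\sigma_i})_i)$. Halpern–Läuchli gives nodes $t_i$ and, along a subsequence of levels, products $\prod Z_i$ of one colour that are increasingly dense above these nodes. Inside $U_{i,t_i}$ retain only the points $x_{i,\sigma}$ with $\sigma\in Z_i$, and delete nothing elsewhere. The resulting sets become dense, and all remaining values on $\prod_iU_{i,t_i}$ lie in one piece.

Repeat this for all basic boxes with disjoint sides and all rational $\varepsilon>0$. Diagonalize, making the $h$-th selected set meet the first $h$ basic open sets. For each $\varepsilon$, the open boxes on which the values eventually lie in one set of diameter less than $\varepsilon$ now have dense union $O_\varepsilon$.

For each $s$, choose tuples $s_n\to s$ from the selected sets, and let $t(s)$ be a cluster point of $c_n(s_n)$. Continuity of $t$ and the required convergence both hold on $\bigcap_hO_{1/h}$. ∎

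A *splitting* for a kernel $t$ of arity $l$ is an injection $\rho:l\to j\times2$, with $j<l$, whose first coordinate is onto. For a doubling $\varphi$ of $S$ and $s\in S^{(j)}$, let $\varphi_\rho s$ be the $l$-tuple whose $a$-th entry is $\varphi_\epsilon(s_i)$, where $\rho(a)=(i,\epsilon)$.

Consider a finite family $\mathcal K$ of kernels with a partial assignment $(t,\rho)\mapsto t^\rho\in\mathcal K$, where $t^\rho$ has arity $j$. Call it *admissible* if every finite generic $S$ has doublings tending to the identity, with generic total range, along which
$$t(\varphi_\rho s)\to t^\rho(s)$$
for all assigned pairs and all $s\in S^{(j)}$.

**Lemma 6.** An admissible family can be enlarged, retaining its assignments, to a finite admissible family that contains any finitely many prescribed kernels and has a total assignment.

*Proof.* Adding kernels without assignments preserves admissibility. Indeed, a small perturbation makes the range of a doubling generic for the new kernels, and changes the old values arbitrarily little.

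Let $(t,\rho)$ be unassigned. Choose finite generic sets $S_n$ becoming dense. Choose doublings $\varphi^n$ of $S_n$, with generic range, that are within $1/n$ of the identity and satisfy the assigned limits within $1/n$. Apply Lemma 5 to $c_n(s)=t(\varphi^n_\rho s)$, and call the resulting kernel $t^\rho$.

Let $S$ be generic for the enlarged family. First suppose its $j$-tuples lie in the convergence set of Lemma 5. Choose injections $\psi_n$ from $S$ into the refined sets $S_n$, tending to the identity. The doublings $\varphi^n\psi_n$ have all the required limits. A general generic $S$ can be approximated by such sets, and all the limit kernels are continuous at its tuples. Finally, perturb the ranges to be generic for $t^\rho$ as well. This proves admissibility.

Each new kernel has smaller arity than the kernel that produced it, so finitely many steps make the assignment total. ∎

Suppose the assignment is total, $T$ is a tensor of degree $d$ built from $\mathcal K$, and $\epsilon\in2^d$. Along the doublings above,
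$$T(\varphi_{\epsilon_1}s_1,\dots,\varphi_{\epsilon_d}s_d)\to T^\epsilon(s_1,\dots,s_d)\tag{3}$$
for a tensor $T^\epsilon$ of degree $d$, again built from $\mathcal K$. On an equality pattern that $\epsilon$ does not split, the kernel is unchanged. On any other pattern it is the appropriate $t^\rho$.

Only finitely many tensors of a given degree are built from $\mathcal K$. Hence closing a finite family under the operations $T\mapsto T^\epsilon$ keeps it finite. Enlarging $\mathcal K$ by Lemma 6 does not change these operations on old tensors.

### Regular systems of equations

An *$N$-polynomial* is a linear combination of functions $y\mapsto T(y_{i_1},\dots,y_{i_d})$ on $N$-systems. Products of $N$-polynomials are $N$-polynomials.

Call an $N$-polynomial *decomposable* if it equals a finite, possibly empty, sum of products of two $N$-polynomials. The identity is required only on systems whose support lies in some fixed tail and is generic for some fixed finite family of kernels. Decomposable polynomials form a vector space. Scaling the $y_i$ shows that their multihomogeneous components are decomposable.

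**Lemma 7.** Let $g_1,\dots,g_r$ be homogeneous $N$-polynomials, linearly independent modulo decomposable ones. Let $D$ be countable, dense in $\mathcal N$, and generic for the tensors defining them. Let $D_1,\dots,D_N$ be disjoint dense subsets of $D\cap\mathcal N_n$. Then $E=\prod_ic_{00}(D_i)$ has an $r$-dimensional subspace on which $0$ is the only common zero of the $g_a$.

*Proof.* If the $g_a$ restrict to a regular sequence on a finite-dimensional subspace, their zero cone there has codimension $r$. A general $r$-dimensional subspace then works.

Suppose this never happens. Exhaust $E$ by increasing finite-dimensional subspaces $E_h$. By Ananyan–Hochster there are $s,d$ such that, on every $E_h$, some nontrivial combination of the $g_a$ of degree $d$ is a sum of at most $s$ products.

Let $Z(V)$ be the Zariski closure of the set of such sums among degree-$d$ forms on $V$. The projective coefficient vectors whose combinations restrict into $Z(E_h)$ form a decreasing sequence of nonempty compact sets. So one nontrivial combination $g$ satisfies $g\circ u\in Z(\mathbb C^e)$ for every $e$ and every linear $u:\mathbb C^e\to E$.

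If $d=1$, then $g=0$ on $E$. Suppose $d\ge2$. Since $\dim Z(\mathbb C^e)=O(e^{d-1})$, for large $e$ there is a nonzero polynomial $\Phi$ on the space of degree-$d$ forms with $\Phi(g\circ u)=0$ for all $u$. Choose $\Phi$ of least degree. Then $d\Phi_{g\circ u}\ne0$ for some $u$. Powers of linear forms span, so $c=d\Phi_{g\circ u}(\ell^d)\ne0$ for some linear form $\ell$.

For $y\in E$ put $u_y(z)=u(z)+\ell(z)y$. Then
$$g\circ u_y=g\circ u+\sum_{0<i<d}G_i(y)+g(y)\ell^d,$$
where the coefficients of the form $G_i(y)$ are $i$-homogeneous in $y$. These coefficients are $N$-polynomials. Indeed, they arise by fixing some arguments of tensors at points of $D$, and the resulting functions are continuous, pattern by pattern, at tuples from the rest of $D$. The degree-$d$ part of $\Phi(g\circ u_y)=0$ expresses $cg(y)$ as a sum of products of at least two such coefficients.

In both cases $g$ has a decomposition on $E$. Since each $D_i$ is dense in $\mathcal N_n$, continuity extends it to all systems in $\mathcal N_n$ that are generic for the kernels involved. So $g$ is decomposable, a contradiction. ∎

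*Proof of Proposition 4.* Let $m$ bound the given degrees. Use Lemma 6 to close the family under the operations in (3). Let $V_N$ denote the span of the functions $T(y_{i_1},\dots,y_{i_d})$ with $T$ in the current family.

For $d=m,m-1,\dots,1$, do the following. Choose a basis of the decomposable degree-$d$ part of $V_m$, and decompose each basis element using homogeneous factors of degree less than $d$. Add the tensors defining these factors, and close up again using Lemma 6. This adds no tensors of degree at least $d$.

Let $\mathcal F$ be the final family. Take a countable dense set that is generic for all kernels used and meets the prescribed $G_\delta$ requirements. Let $D$ be its intersection with a tail on which all the chosen decompositions hold. Part (a) follows from (3), after perturbing the doublings into $D$.

For (b), observe the following for every $N$. A decomposable homogeneous element of $V_N$ vanishes at any system supported in $D$ at which all elements of $V_N$ of lower degree vanish. Indeed, each multihomogeneous component involves at most $m$ vectors, so after renaming them it is covered by the construction.

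Choose homogeneous $g_1,\dots,g_r$ forming a basis of $V_N$ modulo its decomposable elements. By induction on degree, a system supported in $D$ is null as soon as all the $g_a$ vanish at it. If $r=0$ we are done. Otherwise take $U$ from Lemma 7, supported in $D\cap\mathcal N_n$, and define
$$\Psi_h:U\to\mathbb C^r,\qquad\Psi_h(z)=(g_a(y^h+z))_{a\le r}.$$
These polynomial maps have bounded coefficients and leading forms $g_a|U$, and $\Psi_h(0)\to0$.

Every subsequence has a further subsequence converging to a polynomial map $\Psi$ with the same leading forms and $\Psi(0)=0$. The leading forms have no common nontrivial zero. So $\Psi^{-1}(0)$ is a bounded complex algebraic set, hence finite. An isolated zero of a holomorphic map $\mathbb C^r\to\mathbb C^r$ has positive local degree, and therefore persists under small perturbations. Thus $\Psi_h$ has zeros $z^h\to0$ for large $h$. ∎

## 4. Iterations and indiscernibles

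For $p\subseteq\delta\times\omega_1$, write $p(\xi)$ for its section at $\xi$, and $p|a=p\cap(a\times\omega_1)$. An *iteration* of length $\delta$ is a sequence $(a_\xi,R_\xi)_{\xi<\delta}$, together with a poset $\mathbb P$, satisfying these recursive requirements.

* The set $a_\xi\subseteq\xi$ has size at most $\aleph_1$ and is *closed*. Here $a$ is closed if $a_\eta\subseteq a$ for all $\eta\in a$.
* $\mathbb P$ consists of the finite $p\subseteq\delta\times\omega_1$ with $(p|a_\xi,p(\xi))\in R_\xi$ for all $\xi\in\operatorname{dom}p$. Larger sets are stronger conditions. Put $\mathbb P_a=\{p\in\mathbb P:\operatorname{dom}p\subseteq a\}$.
* $R_\xi\subseteq\mathbb P_{a_\xi}\times[\omega_1]^{<\omega}$, and $R_\xi$ is preserved by strengthening the first coordinate.

We use two facts.

**(I1)** Restrictions of conditions to closed sets are conditions. Conversely, if the domain of a finite set $p$ is covered by closed sets $b$ with $p|b\in\mathbb P$, then $p\in\mathbb P$.

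**(I2)** Let $p,p'\in\mathbb P$, and let $a\supseteq\operatorname{dom}p\cap\operatorname{dom}p'$ be closed. If $r\in\mathbb P_a$ contains $(p\cup p')|a$, then $p\cup p'\cup r\in\mathbb P$.

The first is immediate. The second follows by induction on coordinates: inside $a$ use $r$, and outside $a$ use the monotonicity of $R_\xi$. Taking $p'=\emptyset$ shows that $\mathbb P_a$ is a complete suborder of $\mathbb P$.

A poset is *Knaster* if every uncountable family has an uncountable pairwise compatible subfamily. By (I2) and the $\Delta$-system lemma, the union of a chain of Knaster iterations under end-extension is Knaster.

Consider finitely many families of names $\dot A(w)$ for points of the closed unit disc. Each family is indexed by tuples $w$ of ordinals of some fixed length $d\le m$. We use nice names, each involving only countably many conditions.

A *template* for these names over a set of ordinals $W$ consists of sets $\Sigma_l$ of size at most $\aleph_1$, for $0\le l\le m$, and pairwise distinct coordinates $\tau(u)$, for $\tau\in\Sigma_l$ and $u\in[W]^l$. Writing $a(S)=\{\tau(u):u\subseteq S\}$, we require:

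* every $a(S)$ is closed, and $\dot A(w)$ is a $\mathbb P_{a(\operatorname{ran}w)}$-name for $w\in W^d$;
* for every order isomorphism $h:S\to S'$ between subsets of $W$, the map $\tau(u)\mapsto\tau(hu)$ induces an isomorphism $\mathbb P_{a(S)}\to\mathbb P_{a(S')}$ taking $\dot A(w)$ to $\dot A(hw)$.

Note that $a(S)\cap a(S')=a(S\cap S')$.

**Lemma 8.** Let $\lambda$ be weakly compact and let $\mathbb P$ be a Knaster iteration of length $\lambda$. Any such names indexed by tuples from $\lambda$ have a template over some $H\in[\lambda]^\lambda$.

*Proof.* For $1\le|u|\le m$, choose a nonempty closed set $b_u$ of size at most $\aleph_1$ supporting the names with $\operatorname{ran}w=u$. Enumerate $a_\xi\cup\{\xi\}$ as $\{g_\gamma(\xi):\gamma<\omega_1\}$. Choose families $\mathcal E_l$ of at most $\aleph_1$ functions on $[\lambda]^l$, closed under composition with the $g_\gamma$, such that $b_u=\{e(u):e\in\mathcal E_{|u|}\}$.

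Colour each $2m$-set by the following data about its subsets $u,u'$, recorded by their positions:

* all equalities $e(u)=e'(u')$;
* the posets $\mathbb P_{b_u}$ and the names with range $u$, with coordinates described by the functions $e$.

There are at most $2^{\aleph_1}<\lambda$ colours. Take a homogeneous $H_0$ of size $\lambda$, and let $H$ consist of its elements of nonzero limit index.

Call a position *essential* for $e$ if changing only that entry of an increasing tuple from $H_0$ changes the value. By homogeneity, this holds for one such change iff it holds for all. Tuples agreeing in the essential positions are connected by changes in the other positions. So $e(u)=\bar e(v)$, where $v$ is the essential part of $u$. The function $\bar e$ is defined on all subsets of $H$ of the appropriate size, because the other entries can be filled in from $H_0\setminus H$.

Suppose $\bar e(v)=\bar e'(v')$ with $v,v'\subseteq H$, and fill in both tuples in this way. A point of $v\setminus v'$ could be moved slightly without changing the joint order type. This would preserve the equality, contradicting essentiality. By symmetry $v=v'$, and homogeneity then gives $\bar e=\bar e'$ on $H$.

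Let $\Sigma_l$ consist of the distinct functions $\bar e$ of arity $l$ on $H$. The essential positions of $g_\gamma\circ e$ are among those of $e$, so each $a(S)$ is closed. Also $b_u\subseteq a(u)$ for $u\subseteq H$. Homogeneity shows that the maps induced by order isomorphisms preserve the names, and preserve conditions on each set $a_\xi\cup\{\xi\}$. By (I1) they preserve all conditions. ∎

## 5. Adding a zero subspace

Regard each family $\dot A(w)$ as naming a multilinear form of norm at most one on $\ell_1(W)$.

**Proposition 9.** Let $\mathbb P$ be a Knaster iteration of limit length $\delta$, with a template over a set $W$ of order type $\omega_1$. Assume:
$$\text{for every }\zeta<\delta\text{ there is a countable }W'\subseteq W\text{ with }a(W)\cap\zeta\subseteq a(W').\tag{4}$$
Then $\mathbb P$ extends to a Knaster iteration of length $\delta+1$ which adds vectors $y_i\in\ell_1(W)$, for $i<\omega_1$, such that:

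**(Z1)** all the forms vanish on all tuples of these vectors;

**(Z2)** for each $i$ there is $\alpha_i\in\operatorname{supp}y_i$, above the supports of all earlier vectors, with $\sum_{\beta>\alpha_i}|y_i(\beta)|\le|y_i(\alpha_i)|/3$.

*Proof.* Identify $W$ with $\omega_1\times\omega$, ordered lexicographically. Call $\{i\}\times\omega$ *block* $i$.

In Steps 1–3 we work in an auxiliary extension $V^*$. It is obtained by adding a generic $G_0\subseteq\mathbb P_{a(\emptyset)}$ and then collapsing $\omega_1$ to $\omega$. The symbol $\omega_1$ continues to denote the ground-model ordinal.

An *atom over* $S\subseteq W$ is a pair $(\tau(u),\gamma)$ with $\emptyset\ne u\subseteq S$ and $\gamma<\omega_1$. Let $\mathbb A_S$ consist of the finite sets $r$ of atoms over $S$ such that $r\cup r_0\in\mathbb P$ for some $r_0\in G_0$. Write $r|S$ for restriction to the atoms over $S$. Say that $r$ forces a statement if some such $r\cup r_0$ forces it in $V$.

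The posets $\mathbb A_S$ are countable in $V^*$. Since $G_0$ is directed, they inherit (I1) and (I2) for unions of sets $a(u)$. By genericity of $G_0$, conditions deciding $\dot A(w)$ to any given precision are dense in $\mathbb A_{\operatorname{ran}w}$.

**Step 1. Representing conditions on $\mathcal N$.** To each injection $x:S\to\mathcal N$, with $S\subseteq W$ finite, we assign a set $G_x$ of atoms over $S$ so that the following hold.

**(G1)** $G_x$ is an increasing union of members of $\mathbb A_S$. The assignment commutes with restrictions and with order isomorphisms of $S$.

**(G2)** Membership of a given atom in $G_x$ is an open condition on $x$.

**(G3)** For every neighbourhood $O$ of $x$, each finite subset of $G_x$ is contained in a condition $p\subseteq G_x$ with this property: every extension of $p$ in $\mathbb A_S$ is contained in $G_{x'}$ for some $x'\in O$.

A *diagram* on a set $Z$ is a set $\pi$ of triples $(\tau,\gamma,z)$, with $\tau\in\Sigma_l$, $l\ge1$ and $z\in Z^{(l)}$, such that every finite injection $x:S\to Z$ has trace
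$$\pi^x=\{(\tau(u),\gamma):(\tau,\gamma,x(u))\in\pi\}\in\mathbb A_S.$$
Here $x(u)$ is listed in the order of $u$. Two operations produce new diagrams.

First, a diagram can be pulled back along any map $f:Z'\to Z$, by taking the triples whose image lies in $\pi$. The new trace at $x$ is a condition by (I1), applied to the subsets of $S$ on which $fx$ is injective.

Second, if $\pi^x\subseteq r\in\mathbb A_S$, we can *impose* $r$ at $x$ by adding the corresponding triples. To check this, consider the trace at another injection $x'$. Its new atoms lie over sets $u'$ for which $x'(u')=x(u)$, as tuples, for some $u\subseteq S$. Over each such $u'$ the new trace is a copy of $r|u$. These parts together form a condition by (I1), and the whole trace is a condition by (I2).

Start with the empty diagram $\pi_0$ on $\omega^0$. Given $\pi_k$ on $\omega^k$, pull it back to $\omega^{k+1}$. Enumerate all pairs $(x,r)$ with $x:S\to\omega^k$ a finite injection and $\pi_k^x\subseteq r\in\mathbb A_S$. For the $j$-th pair, impose $r$ at the injection $s\mapsto x(s)^\frown j$. Different pairs use disjoint sets of nodes, and each trace is affected by only finitely many pairs. So the result $\pi_{k+1}$ is a diagram.

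Put $G_x=\bigcup_k\pi_k^{x|k}$, over those $k$ for which the truncation $x|k$ is injective. Properties (G1) and (G2) are immediate. For (G3), take $p=\pi_k^{x|k}$ with $k$ large.

**Step 2. The tensors.** For each form $A$, tuple $w$, and injection $x:\operatorname{ran}w\to\mathcal N$, choose a point $t_{A,w}(x)$ of the unit disc that lies in every closed rational disc into which a condition contained in $G_x$ forces $\dot A(w)$. This is possible by compactness. Make the choice invariant under order isomorphisms.

By (G2) and (G3), for a dense $G_\delta$ set of $x$ these discs have arbitrarily small radii. At such points $t_{A,w}$ is continuous, so it is a kernel.

For $A$ of degree $d$ and $\beta:\{1,\dots,d\}\to\{1,\dots,d\}$, define a tensor $T_{A,\beta}(x_1,\dots,x_d)$ as follows. It is zero if $x_a=x_b$ and $\beta(a)\ne\beta(b)$ for some $a,b$. Otherwise choose $w\in W^d$ with the same order and equality pattern as the lexicographically ordered pairs $(\beta(a),x_a)$, and take the value of $t_{A,w}$ at the injection $w_a\mapsto x_a$.

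Apply Proposition 4 to these tensors and the dense $G_\delta$ sets just described. This gives $\mathcal F$ and $D$.

**Step 3. Promises.** A *witness* is a pair $(x,y)$ with the following properties. The map $x:S\to D$ is a finite injection, increasing on each block. The vector $y\in\mathbb C^S$ has block components $y_i$ whose images under $x$ form a null system. We also regard each $y_i$ as an element of $\ell_1(\omega)$. By the definition of $T_{A,\beta}$, every witness satisfies
$$\sum_w y_{i_1}(w_1)\cdots y_{i_d}(w_d)\,t_{A,w}(x|\operatorname{ran}w)=0.\tag{5}$$

A *promise* is a finite set $q$ of pairs $(i,B)$. Here $i<\omega_1$, and $B$ is an open ball in $\ell_1(\omega)$, not containing $0$, with rational radius and finitely supported Gaussian-rational centre.

For $r\in\mathbb A_W$, a witness *realizes* $(r,q)$ if $r|S\subseteq G_x$ and $y_i\in B$ for all $(i,B)\in q$. Say that $r$ *accepts* $q$ if $(r',q)$ is realized for every extension $r'$ of $r$. Acceptance is preserved by strengthening $r$, and the empty promise is always accepted.

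We will use Proposition 4(b) as follows. Choose its tail above the current range of $x$. Assign the points supporting the correction $z_i$, in increasing order, to new points of block $i$. Take these above the points of $S$ in that block, and not mentioned in the condition $r$ under consideration. This leaves $r|S$ unchanged, and a sufficiently small correction preserves all promises. We call this *correcting*.

**(W1)** *If a witness on $S$ realizes $(r,q)$, then some extension of $r$ by atoms over $S$ accepts $q$.*

If $x'\to x$ in $D^S$, the moved systems are asymptotically null, because $D$ is generic. Hence there is a neighbourhood $O$ of $x$ such that $(x',y)$ can be corrected, preserving $q$, for every $x'\in O\cap D^S$. Take $p\supseteq r|S$ from (G3). Then $r\cup p$ is a condition. For each extension $r'$ of it, (G3) and (G2) give $x'\in O\cap D^S$ with $r'|S\subseteq G_{x'}$. Correcting $(x',y)$ realizes $(r',q)$.

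**(W2)** *Suppose $r$ accepts $q$, and both mention only blocks in a finite set $J$. Let $h:J\to J'$ be an order isomorphism fixing $J\cap J'$. Then $r\cup h(r)$ is a condition, and $(r\cup h(r),q\cup h(q))$ is realized using only blocks in $J\cup J'$.*

The first assertion follows from (I1). Take a witness $(x,y)$ for $(r,q)$, discard its blocks outside $J$, and let $S$ be its domain. Using the doublings of Proposition 4(a), define
$$x^*=\varphi_0x\ \text{ on }S,\qquad x^*=\varphi_1xh^{-1}\ \text{ on }h(S)\setminus S.$$
Copy the coefficients $y$ to $h(S)$. For doublings near the identity, $x^*$ is increasing on each block, and (G1) and (G2) give $r|S\cup h(r)|h(S)\subseteq G_{x^*}$. The resulting systems are asymptotically null. Correcting one of them proves (W2).

**(W3)** *If $r$ accepts $q$ and $i<\omega_1$, then $(r,q)$ has a witness with $y_i\ne0$.*

This is automatic if $q$ mentions $i$. Otherwise take a witness and discard the blocks not mentioned in $q$. If $q\ne\emptyset$, move the witness by $\varphi_0$, put the $\varphi_1$-copy of one block on points of block $i$ not mentioned in $r$, and correct. If $q=\emptyset$, put on such points a nonzero common zero in $c_{00}(D)$ of the finitely many homogeneous polynomials $T(v,\dots,v)$, $T\in\mathcal F$.

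**Step 4. The new coordinate.** Return to $V$, and fix names for all the choices above. Put $a_\delta=a=a(W)$, and code the pairs $(i,B)$ by countable ordinals. For $p\in\mathbb P_a$, write $p^0=p|a(\emptyset)$ and $p^+=p\setminus p^0$. Declare $(p,q)\in R_\delta$ when
$$p^0\Vdash_{\mathbb P_{a(\emptyset)}}\text{“some condition of the collapse forces that }p^+\text{ accepts }q\text{”}.$$
This relation is preserved by strengthening $p$.

If $(p,q)\in R_\delta$, there is an extension $V^*$ with $p^0\in G_0$ in which $p^+$ accepts $q$. Conversely, if $r$ accepts $q'$ in such an extension, then $(r\cup r_0,q')\in R_\delta$ for all sufficiently strong $r_0\in G_0$. Thus (W1)–(W3) produce conditions in $V$. By (I2), an extension of the part of a condition on $a$ can be combined with the rest of that condition.

By (W3) and (W1), it is dense to promise, for a given $i$, an arbitrarily small ball whose radius is less than a quarter of the modulus of the last nonzero coordinate of its centre. Any finitely many balls promised for $i$ by the generic filter intersect. Their closures therefore determine a unique vector $y_i$, supported in block $i$. These vectors satisfy (Z2).

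For (Z1), fix $A$, indices $i_1,\dots,i_d$, and a rational $\varepsilon>0$. Start from a condition whose promise mentions these indices, and take a witness $(x,y)$ for it in $V^*$. By the choice of $D$, we can add a condition contained in $G_x$ that forces all the relevant values $\dot A(w)$ into arbitrarily small discs containing $t_{A,w}(x|\operatorname{ran}w)$. We can also promise arbitrarily small balls containing the witness vectors $y_{i_1},\dots,y_{i_d}$. The same witness realizes the enlarged pair, so (W1) applies. By (5), sufficiently small discs and balls force the value of $A$ on the generic vectors to have modulus less than $\varepsilon$. Density gives (Z1).

**Step 5. The Knaster property.** Let $(p_\alpha,q_\alpha)$, for $\alpha<\omega_1$, be conditions of the extended iteration, with $p_\alpha\in\mathbb P$. Let $J_\alpha$ be the finite set of blocks mentioned in $p_\alpha|a$ or $q_\alpha$. By thinning out, reindexing, and using (4), assume:

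* the domains of the $p_\alpha$ form a $\Delta$-system with root contained in some $\zeta<\delta$;
* the $J_\alpha$ form a $\Delta$-system with root $J$;
* the order isomorphisms $h_{\alpha\beta}:J_\alpha\to J_\beta$ fix $J$ and take $q_\alpha$ to $q_\beta$;
* $a\cap\zeta\subseteq a(K\times\omega)$ for a countable $K\supseteq J$, and $J_\alpha\cap K=J$ for all $\alpha$.

Put $b=\zeta\cup a(J\times\omega)$. Then $b\cap a(J_0\times\omega)=a(J\times\omega)$. So by (I1),
$$\bar p_\alpha=p_\alpha|b\ \cup\ h_{\alpha0}(p_\alpha|a)$$
is a condition. Since $\mathbb P$ is Knaster, uncountably many $\bar p_\alpha$ are pairwise compatible.

Take two of them, $\bar p_\alpha$ and $\bar p_\beta$, with a common extension $\bar s$. Put
$$s=\bar s|b,\qquad r=h_{0\alpha}\big(\bar s|a(J_0\times\omega)\big).$$
Then $r\supseteq p_\alpha|a$ and $h_{\alpha\beta}(r)\supseteq p_\beta|a$. In particular $(r,q_\alpha)\in R_\delta$.

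Let $a'=a((J_\alpha\cup J_\beta)\times\omega)$. By (W2) and (W1), there is $r'\in\mathbb P_{a'}$ extending $r\cup h_{\alpha\beta}(r)$ with $(r',q_\alpha\cup q_\beta)\in R_\delta$. Since $b\cap a'=a(J\times\omega)$, we have $s|a'\subseteq r'$. Hence $s\cup r'$ is a condition, by (I2).

This condition is supported in the closed set $\zeta\cup a$, and it extends the restrictions of $p_\alpha$ and $p_\beta$ to that set. By (I2) again, $p_\alpha\cup p_\beta\cup s\cup r'\in\mathbb P$. Together with $q_\alpha\cup q_\beta$, it is the required common extension. ∎

## 6. Proof of Theorem B

Let $\mathbb I$ be the poset of Knaster iterations of length less than $\lambda$, ordered by end-extension. It is closed under unions of chains of length less than $\lambda$. Forcing with $\mathbb I$ therefore keeps $\lambda$ inaccessible and produces a Knaster iteration $\mathbb P$ of length $\lambda$.

Now force with $\mathbb P$. By density, Cohen forcing occurs at cofinally many coordinates. Also $|\mathbb P|=\lambda=\lambda^{\aleph_0}$. So $\mathfrak c=\lambda$ in the final model.

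**Claim.** In the final model, every finite family of bounded multilinear forms on $\ell_1(\lambda)$ admits vectors satisfying (Z1) and (Z2).

Normalize the forms to have norm at most one. Fix a condition of $\mathbb I$, and $\mathbb I$-names for the families of nice $\mathbb P$-names of their coefficients. It suffices to find a stronger condition of $\mathbb I$ that forces the conclusion for these names.

In $V$, extend the given condition to a continuous strictly increasing chain $(\mathbb P^\alpha)_{\alpha<\lambda}$, with lengths $\delta_\alpha$. Arrange that $\mathbb P^{\alpha+1}$ decides all the names $\dot A(w)$ with entries at most $\alpha$, and contains their supports. The union is a Knaster iteration in $V$. Apply Lemma 8 to it and the decided names, choosing $b_u\subseteq\delta_{\max u+1}$ in the proof. This gives a template over some $H\in[\lambda]^\lambda$.

The map $(\tau,u)\mapsto\tau(u)$ is injective and $\lambda$ is regular. So we can choose $W\subseteq H$ of order type $\omega_1$ with this property: whenever $\alpha\in W$ and $\tau(u)<\delta_{\alpha+1}$, the set $u$ lies below the next element of $W$.

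Put $\alpha^*=\sup W$ and $\delta=\delta_{\alpha^*}$. For subsets of $W$, the inessential entries in the proof of Lemma 8 can be filled in below $\alpha^*$. Hence $a(W)\subseteq\delta$. The choice of $W$ gives (4). Proposition 9 now yields an extension of $\mathbb P^{\alpha^*}$ in $\mathbb I$ that adds the required vectors. Their properties persist to the final model. This proves the claim.

Finally, work in that model. Let $X$ have density at least $\mathfrak c$, and let $P$ be a polynomial on $X$ with $P(0)=0$. By Riesz's lemma, choose unit vectors $(x_\alpha)_{\alpha<\lambda}$, each at distance at least $1/2$ from the span of its predecessors. Define $T:\ell_1(\lambda)\to X$ by $Te_\alpha=x_\alpha$.

Apply the claim to the symmetric multilinear forms of the homogeneous components of $P\circ T$. By (Z1), $P$ vanishes on $Y=\overline{\operatorname{span}}\{Ty_i:i<\omega_1\}$. By (Z2),
$$\operatorname{dist}\big(Ty_i,\operatorname{span}\{Ty_j:j<i\}\big)\ge\Big(\frac12-\frac13\Big)|y_i(\alpha_i)|>0.$$
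So $Y$ contains a strictly increasing $\omega_1$-chain of closed subspaces, and is nonseparable. ∎
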